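\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{que}{Question}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The zero at $-2$ from one finite quotient]{The zero at $-2$ of
  a representation zeta function is detected by one finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $G$ be an infinite FAb profinite group which is virtually
  pro-$p$, and assume that its representation zeta function
  $\zeta_G(s)$ is rational with respect to~$p$.
  Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch showed that
  $\zeta_G(-2)=0$, by summing the defining series $p$-adically and
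  transferring the result to the complex function.

  We give a short proof that uses only divisibility of integers.
  After clearing denominators, we compare the numerator of
  $\zeta_G(s)$ with the zeta function of one finite quotient of~$G$.
  No infinite series has to be evaluated.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated profinite group.  We write $\Irr(G)$
for its set of continuous irreducible complex characters and $r_n(G)$
for the number of those of degree~$n$.  All these numbers are finite
precisely when $G$ is \emph{FAb}, meaning that its open subgroups have
finite abelianisation; see~\cite[Proposition~2]{BLMM02}.  In that case
they are the coefficients of the \emph{representation zeta function}
\[
  \zeta_G(s) = \sum_{n=1}^\infty r_n(G)\, n^{-s}
  = \sum_{\chi \in \Irr(G)} \chi(1)^{-s}.
\]
We refer to~\cite{Kl13,Vo14} for surveys of the subject.  If $G$ is
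finite, then Wedderburn's theorem gives
$\zeta_G(-2) = \sum_\chi \chi(1)^2 = \lvert G \rvert$.  If $G$ is
infinite, then the series diverges at $s=-2$, and a value there has to
come from analytic continuation.

Let $p$ be a prime.  Following~\cite{GJK14}, we call $\zeta_G(s)$
\emph{rational with respect to~$p$} if
\begin{equation} \label{equ:rational}
  \zeta_G(s) = \sum_{i=1}^k m_i^{-s} R_i(p^{-s})
\end{equation}
for some positive integers $m_1, \ldots, m_k$ and some
$R_1, \ldots, R_k \in \Q(X)$.  This identity is understood on a right
half-plane or, equivalently, coefficient by coefficient after
expanding the $R_i$ at $X=0$.  Its right hand side continues
$\zeta_G(s)$ meromorphically to~$\C$.  The zeta function of every FAb
compact $p$-adic Lie group is rational with respect to~$p$.  This was
proved by Jaikin-Zapirain~\cite[Theorem~1.1]{JZ06} for odd~$p$, and by
Stasinski and Zordan~\cite[Theorem~1.1]{SZ20} for all~$p$.

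Our aim is a simpler proof of the following result of
Gonz\'alez-S\'anchez, Jaikin-Zapirain and
Klopsch~\cite[Theorem~1]{GJK14}.

\begin{teo} \label{thm:main}
  Suppose that the profinite group $G$ is infinite, FAb and virtually
  pro-$p$, and that $\zeta_G(s)$ is rational with respect to~$p$.
  Then $\zeta_G(s)$ is holomorphic at $s=-2$, and $\zeta_G(-2) = 0$.
\end{teo}

Its main application was recorded in~\cite{GJK14} for odd~$p$ and
in~\cite{SZ20} in general.

\begin{cor} \label{cor:main}
  For every prime $p$, the representation zeta function of an infinite
  FAb compact $p$-adic Lie group has a zero at $s=-2$.
\end{cor}

The proof of Theorem~\ref{thm:main} in~\cite{GJK14} has three stages.
The series $\sum_\chi \chi(1)^2$ is shown to converge unconditionally
in~$\Z_p$.  Its $p$-adic sum is then identified with the value of the
complex function at~$-2$, a step which includes the assertion that
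there is no pole.  Finally, the sum is computed as a $p$-adic limit
along a chain of open normal subgroups.  The same paper contains a
second proof for Lie groups with $p$ odd, which relies on the orbit
method and on the Clifford theory developed in~\cite{JZ06}.

We clear denominators in~\eqref{equ:rational} before putting $s=-2$.
Only finite sums of integers are then evaluated.  Thus there is no
$p$-adic function to construct, no comparison of $p$-adic and complex
values, and no limit to take.

\begin{rem}
  We owe to~\cite{GJK14} the idea of applying Wedderburn's theorem to
  a finite quotient that captures all characters of degree not
  divisible by a given power of~$p$.  The few lines that exclude a pole
  amount to a special case of Fatou's lemma~\cite{Fa06} on rational
  power series with integer coefficients; we argue directly and do not
  invoke the lemma.
\end{rem}

Section~\ref{sec:proofs} contains the proofs.  There we also observe
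that $G$ need not be assumed virtually pro-$p$.  In
Section~\ref{sec:questions} we pose two questions suggested by the
argument.

We mention that $p$-adic limits similar to those in~\cite{GJK14}
underlie Kionke's $p$-adic Betti numbers~\cite{Ki18}, and that
Kurokawa and Ochiai~\cite{KuOc13} study the zero at $-2$ for some
compact real Lie groups.

\section{The proofs} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By~\eqref{equ:rational} there is a non-zero polynomial
  $B \in \Z[X]$ such that the Dirichlet series
  \[
    A(s) = B(p^{-s})\, \zeta_G(s)
  \]
  has only finitely many non-zero terms.  Take $B$ of least degree.
  The coefficients of $A(s)$ are integers, and
  $\zeta_G(s) = A(s)/B(p^{-s})$ as meromorphic functions.  We show
  that $A(-2) = 0$ and $B(p^2) \neq 0$.

  \smallskip

  \emph{The numerator.}  Let $q > \lvert A(-2) \rvert$ be a power
  of~$p$.  By~\eqref{equ:rational} each character degree has the form
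  $m_i p^r$ with $r \in \Z$, so it is divisible by $q$ once it exceeds
  $q \max_i m_i$.  Hence only finitely many $\chi \in \Irr(G)$ have
  $q \nmid \chi(1)$.  Let $N$ be an open normal subgroup contained in
  their kernels.  As $G$ is infinite and virtually pro-$p$, we can
  take $N$ so small that $q$ divides $\lvert G : N \rvert$.

  A term $n^{-s}$ occurs in $\zeta_G(s) - \zeta_{G/N}(s)$ only if
  $q \mid n$.  Multiplying by $B(p^{-s})$, we see that the same is
  true of
  \[
    A(s) - B(p^{-s})\, \zeta_{G/N}(s).
  \]
  This is a \emph{finite} sum with integer coefficients, so we may put
  $s=-2$ and obtain
  \begin{equation} \label{equ:congruence}
    A(-2) \equiv B(p^2)\, \zeta_{G/N}(-2)
    = B(p^2)\, \lvert G : N \rvert \equiv 0 \pmod{q}.
  \end{equation}
  Since $\lvert A(-2) \rvert < q$, it follows that $A(-2) = 0$.

  \smallskip

  \emph{The denominator.}  Suppose that $B(p^2) = 0$.  Then
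  $B = (X - p^2)\, C$ with $C \in \Z[X]$, and we write
  $C(p^{-s})\, \zeta_G(s) = \sum_n c_n n^{-s}$ with $c_n \in \Z$.  The
  coefficient of $(pn)^{-s}$ in $A(s)$ is $c_n - p^2 c_{pn}$.  Thus,
  for all large~$n$,
  \[
    c_n = p^2 c_{pn} = p^4 c_{p^2 n} = \cdots,
  \]
  which forces $c_n = 0$.  This contradicts the minimality of
  $\deg B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  A compact $p$-adic Lie group is finitely generated and virtually
  pro-$p$.  If it is FAb, then it satisfies~\eqref{equ:rational}
  by~\cite[Theorem~1.1]{SZ20}.  Hence Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
  For a pro-$p$ group the first half of the proof is enough.  Here
  $\zeta_G(s)$ is a rational function of $X = p^{-s}$.  If we write it
  in lowest terms, then its numerator and denominator cannot both
  vanish at $X = p^2$.
\end{rem}

\begin{rem} \label{rem:general}
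  Theorem~\ref{thm:main} holds for every infinite, finitely generated
  FAb profinite group satisfying~\eqref{equ:rational}.  Indeed, the
  open pro-$p$ subgroup served only to make $\lvert G : N \rvert$
  divisible by~$q$.  But $\Irr(G)$ is infinite, so it contains a
  character $\psi$ with $q \mid \psi(1)$, and $\psi(1)$ divides
  $\lvert G : N \rvert$ as soon as $N \subseteq \ker \psi$.
\end{rem}

\section{Open questions} \label{sec:questions}

We close with two problems that we have not been able to settle.  The
first asks whether Remark~\ref{rem:general} covers any new groups.

\begin{que}
  Let $G$ be a finitely generated FAb profinite group such that
  $\zeta_G(s)$ is rational with respect to~$p$.  Must $G$ be virtually
  pro-$p$?
\end{que}

The second concerns other negative integers~$-e$.  Keep $A$ and $B$ as
above, let $q > \lvert A(-e) \rvert$ be a power of $p$, and choose $N$
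as before.  The argument for the denominator gives $B(p^e) \neq 0$,
and the first congruence in~\eqref{equ:congruence} becomes
\[
  A(-e) \equiv B(p^e)\, \zeta_{G/N}(-e) \pmod{q}.
\]
So $\zeta_G(-e) = 0$ if and only if $q$ divides the right hand side.
For $e=1$ this is a condition on the sum of the character degrees
of~$G/N$.  It holds for $\SL_2(\Z_p)$ with $p$ odd, by an observation
of M.~and N.~Kurokawa reported in~\cite{GJK14}.  We therefore single
out the following case of~\cite[Question~1]{GJK14}.

\begin{que}
  Which infinite FAb compact $p$-adic Lie groups $G$ satisfy
  $\zeta_G(-1) = 0$?
\end{que}

\end{document}
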